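\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}

\newcommand{\Sym}{\mathrm{Sym}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\cond}[2]{\begin{equation}\label{#1}
  \parbox{.85\textwidth}{#2}\end{equation}}

\begin{document}

\title[Compact sets and Haar null sets]{Compact sets and Haar null sets
in infinite permutation groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a Polish group that is not locally compact.
It has been asked whether every compact subset of $G$ is Haar null, and
whether every compact subset is Haar meager.
We show that both answers are affirmative if $G$ is a closed subgroup
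of the symmetric group on a countable set.
More generally, they are affirmative in each of the following cases.
\\[2pt]
(i)~$G$ admits no complete left-invariant metric.
\\[2pt]
(ii)~$G$ is a closed group of isometries of a locally compact separable
metric space.
\\[2pt]
(iii)~$G$ is solvable, or the points of $G$ are separated by continuous
homomorphisms into Polish groups that are locally compact or have
bi-invariant metrics.
\\[2pt]
The questions remain open for arbitrary Polish groups.
We reduce them to the case of a group with a complete left-invariant
metric and no nontrivial locally compact quotient.
\end{abstract}
\maketitle

\section{Introduction.}\label{S.intro}

In~\cite{Ch}, Christensen gave a meaning to ``measure zero'' in abelian
Polish groups having no Haar measure.
His {\em Haar null} sets were defined for all Polish groups
in~\cite{THJ} and~\cite{My}, and Darji~\cite{Da} introduced their
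analog for category, the {\em Haar meager} sets.
One of the first consequences of Christensen's work is that in an
abelian Polish group which is not locally compact, every compact set is
Haar null.

Does this hold without commutativity, and does it hold for Haar meager
sets?
These questions are discussed in~\cite{DV} and in the survey~\cite{EN};
the second goes back to~\cite{Da}.
Positive answers are known for groups with a bi-invariant metric
(Dougherty~\cite{Do}; for category see~\cite{Ja} and~\cite{DV}), and
for certain other groups, the full symmetric group among them
(cf.~\cite{DM}, \cite{DV}).
The difficulty is that the definitions involve two-sided translates,
hence conjugates, and conjugation can change the apparent size of a set
beyond recognition.
There are closed permutation groups in which every compact set can be
conjugated into every neighborhood of the identity (see~\S\ref{S.notes}).

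We shall answer both questions affirmatively for all closed subgroups
of $\Sym(\omega),$ that is, for the automorphism groups of countable
structures, and more generally for all closed groups of isometries of
locally compact separable metric spaces (Theorem~\ref{T.main}).
On the way we answer them for all Polish groups without a complete
left-invariant metric (Theorem~\ref{T.cli}).
So far as we know, none of these cases has been settled before.
We do not settle the questions for all Polish groups;
Theorem~\ref{T.radical} shows where a counterexample would have to be
sought.

The plan of the proof is taken from Bergman and Shelah~\cite{BS}, who
classify the closed subgroups of $\Sym(\omega)$ up to adjunction of
finitely many elements.
They divide into cases according to the orbits of smaller and smaller
pointwise stabilizers.
While these orbits remain large, one can make an infinite succession of
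independent choices in the stabilizers, whose products converge in the
group.
In the other direction, they show that a subgroup is small by finding a
word metric with finite balls, and then a permutation that outruns it.
We put a product measure on such a tree of choices, and arrange that
every set of positive measure outruns the word metric determined by a
given compact set.
This is done in~\S\ref{S.cli}.
The groups in which the choices run out are treated by counting, in
\S\S\ref{S.local}--\ref{S.quot}, and the two arguments are joined
in~\S\ref{S.main}.
In~\S\ref{S.notes} we record some further cases and some questions.

\section{Definitions and preliminary observations.}\label{S.defs}

Groups will act on the right, and $H^g$ will denote $g^{-1}Hg;$
homomorphisms will be written to the left of their arguments.
Metrics on a topological group are understood to induce its topology.
Except in the phrase ``Haar measure'', a {\em measure} will be a Borel
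probability measure.

We shall use the following standard facts freely (see~\cite{BK},
\cite{Bo}, \cite{HR}, \cite{Ke}).
The quotient of a Polish group by a closed normal subgroup is Polish,
and a continuous surjective homomorphism of Polish groups is open.
A continuous open surjection of Polish spaces has a Borel right
inverse, so that measures can be lifted along it; and every compact
subset of its range is the image of a compact set.
An extension of a locally compact group by a locally compact group is
locally compact.
Compact Polish groups and abelian Polish groups have bi-invariant
metrics.

\begin{definition}\label{D.heavy}
A Borel subset $B$ of a Polish group $G$ is {\em Haar null} if there is
a measure $\mu$ on $G$ such that $\mu(gBh)=0$ for all $g,h\in G.$
It is {\em Haar meager} if there is a continuous map $f$ from a
nonempty compact metric space $M$ to $G$ such that $f^{-1}(gBh)$ is
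meager in $M$ for all $g,h\in G.$

By a {\em heavy set} we shall mean a compact set that is not Haar null.
\end{definition}

Countable unions of Haar null sets are Haar null (see~\cite{EN}).
Note also that

\cond{x.meager}{Every closed Haar null set $B$ is Haar meager.}
Indeed, after restricting the witnessing measure $\mu$ to a compact set
of positive measure and renormalizing, we may assume that its support
$M$ is compact.
Each set $gBh\cap M$ is then closed and $\mu$-null, hence nowhere dense
in $M.$

Our task is thus to show that groups with heavy sets are locally
compact.

\begin{lemma}\label{L.inherit}
Let $G$ be a Polish group with a heavy set, and $N$ a closed subgroup
of $G.$
\\[2pt]
{\rm(i)}~ If $N$ is normal, then $G/N$ has a heavy set.
\\[2pt]
{\rm(ii)}~ If $N$ is open, or if $N$ is normal and $G/N$ is locally
compact, then $N$ has a heavy set.
\end{lemma}
\begin{proof}
Let $K\subseteq G$ be heavy.
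If a measure witnessed that the image of $K$ in $G/N$ was Haar null,
any lifting of it would witness the same for $K.$
This gives~(i).

In either case of~(ii) there is a $\sigma$-compact set $A$ with
$G=AN,$ and hence also $G=NA^{-1}.$
The set $B=N\cap A^{-1}KA$ is $\sigma$-compact, so if $N$ had no heavy
set, some measure $\mu$ on $N$ would witness that $B$ is Haar null
in $N.$
Given $g,h\in G,$ write $g=na^{-1}$ and $h=a'n'$ with $n,n'\in N$ and
$a,a'\in A.$
Then $gKh\cap N\subseteq nBn',$ so $\mu(gKh)=0,$ contrary to the choice
of $K.$
\end{proof}

Our measures will be distributions of infinite products, as is usual in
this subject (cf.~\cite{Ch}, \cite{So}).
To ensure convergence, fix a complete metric $\rho$ on the Polish group
$G,$ not assumed invariant.
For $P\subseteq G$ compact and $\delta>0,$ the set
$$W(P,\delta)\;=\;\{\,w\in G:\rho(wp,\,p)<\delta
\mbox{ for all }p\in P\,\}$$
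is an open neighborhood of $1.$
Suppose that $\delta_0,\delta_1,\ldots$ are positive numbers with
$\delta_{n+1}\leq\delta_n/2,$ and that $c_0,c_1,\ldots\in G$ satisfy
\begin{equation}\label{x.small}
\rho(c_nc_{n-1}\cdots c_i,\ c_{n-1}\cdots c_i)\;\leq\;\delta_n
\qquad(0\leq i\leq n),
\end{equation}
where the empty product is $1.$
Then the limits $z_i=\lim_n c_nc_{n-1}\cdots c_i$ exist, and
\begin{equation}\label{x.tail}
\rho(z_i,1)\leq 2\delta_i,\qquad z_0=z_i\,c_{i-1}\cdots c_0.
\end{equation}
The convergence is uniform over the sequences
satisfying~(\ref{x.small}), so $z_0$ depends continuously on the
sequence.
This observation takes the place of the back-and-forth lemma
of~\cite[\S4]{BS}.

\section{Groups that are not left complete.}\label{S.cli}

A sequence $(x_k)$ in $G$ is {\em left Cauchy} if $x_k^{-1}x_l\to 1$ as
$k,l\to\infty.$
We shall call $G$ {\em left complete} if every such sequence converges;
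equivalently, if $G$ has a complete left-invariant metric.
A sequence in a Polish group that is Cauchy for both a left-invariant
and a right-invariant metric always converges~\cite[\S1.2]{BK}.

To see the idea of this section, consider a compact set
$L=L^{-1}\subseteq\Sym(\omega).$
Joining each point $\alpha$ to the points of $\alpha L,$ we get a
locally finite graph on $\omega.$
As there are only countably many possible centers, a single function of
$n$ eventually bounds the size of the ball of radius $n$ about any one
point.
Now take an infinite path, and attach so many new vertices to its $n$th
vertex that this bound is violated.
The transpositions along the edges of the resulting tree form, together
with $1,$ a compact set lying in no conjugate of $L.$
(This is de Bruijn's proof that there is no universal locally finite
graph~\cite{Ra}; cf.\ the uncrowded metrics of~\cite[\S3]{BS}.)

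We would like to get a measure by multiplying together a random
selection of these transpositions.
But the product of all the transpositions along an infinite path, taken
in order, does not converge to a permutation.
We shall therefore never use two consecutive ones in the same product.

\begin{theorem}\label{T.cli}
In a Polish group $G$ that is not left complete, every compact set is
Haar null.
\end{theorem}
\begin{proof}
Let $d$ be a right-invariant metric on $G,$ and $(x_k)$ a left Cauchy
sequence that does not converge.
It has no $d$-Cauchy subsequence, so its range is not totally bounded.
Passing to a subsequence and multiplying $d$ by a constant, we may
assume that
\begin{equation}\label{x.sep}
d(x_k,x_l)\geq 6\qquad(k\neq l).
\end{equation}

Let $K\subseteq G$ be compact and nonempty, put $L=KK^{-1},$ and let
$\{a_0,a_1,\ldots\}$ be dense in $G.$
Choose integers $b_n$ such that

\cond{x.bn}{For $j\leq n,$ the compact set $a_jL^{n+1}$ is covered by
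$b_n$ open $d$-balls of radius $1.$}

We shall choose positive numbers $\delta_n$ with
$\delta_{n+1}\leq\delta_n/2,$ and indices $k_n$ with
$k_{n+1}>k_n+2b_n+1,$ in the order $\delta_0,k_0,\delta_1,k_1,\ldots\,.$
In terms of these we write
\begin{gather*}
y_n=x_{k_n},\qquad u_n=y_n^{-1}y_{n+1},\\
F_n=\{\,y_n^{-1}x_k:k_n<k\leq k_n+2b_n+1\,\},\qquad
C_n=\{1,u_n\}\cup F_n.
\end{gather*}
Thus $C_n$ is known as soon as $k_{n+1}$ has been chosen.
So we can take $\delta_{n+2}$ small enough that

\cond{x.t}{If $\rho(t,1)\leq 2\delta_{n+2}$ and $c\in C_n,$ then
$d(y_n\,tct^{-1},\,y_nc)<2^{-n-1}.$}
Likewise, when $k_n$ is to be chosen, $\delta_n$ and
$C_0,\ldots,C_{n-2}$ are known.
Since $(x_k)$ is left Cauchy, taking $k_n$ large enough guarantees,
whatever $k_{n+1}$ turns out to be, that
\begin{equation}\label{x.Cn}
C_n\;\subseteq\;W(C_{n-2}C_{n-3}\cdots C_0,\ \delta_n),
\end{equation}
where the product is $\{1\}$ if $n\leq 1.$

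Put a measure on $C_n$ by giving mass $1/3$ to each of $1$ and $u_n,$
and spreading the remaining $1/3$ evenly over $F_n.$
Give $\Xi=\prod_n C_n$ the product measure.
For $\xi\in\Xi,$ let $c_0=\xi_0,$ and for $n>0$ let
$$c_n=\xi_n\ \mbox{ if }\xi_{n-1}=1,\qquad c_n=1\ \mbox{ otherwise}.$$
If $n>0$ and $c_n\neq 1,$ then $c_{n-1}=1.$
Since every $C_i$ contains $1,$ it follows from~(\ref{x.Cn})
that~(\ref{x.small}) holds.
Hence $z(\xi)=\lim_n c_n\cdots c_0$ defines a continuous map
$\Xi\to G.$
Let $\mu$ be the image of the product measure under this map.

Suppose that $\mu(gKh)>0$ for some $g,h\in G,$ and let
$E=z^{-1}(gKh).$
For some $m\geq 1$ there is a cylinder, obtained by fixing the
coordinates with indices less than $m-1,$ in which $E$ has relative
measure greater than $53/54.$
Consider any $n\geq m.$
By Fubini's theorem, we can fix all coordinates other than
$\xi_{n-1},\xi_n,\xi_{n+1}$ in such a way that the corresponding
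section of $E$ has measure greater than $53/54$ in
$C_{n-1}\times C_n\times C_{n+1}.$
The points $(1,1,1)$ and $(1,u_n,1),$ and the set
$\{1\}\times F_n\times\{1\},$ each have measure $1/27.$
So this section contains both of those points, and contains $(1,f,1)$
for at least $b_n+1$ of the $2b_n+1$ elements $f\in F_n.$

When the three free coordinates are $(1,c,1),$ we have
$c_{n-1}=c_{n+1}=1$ and $c_n=c,$ while the other factors do not depend
on $c.$
Thus by~(\ref{x.tail}), $z(\xi)=tcp,$ where $t$ and $p$ are independent
of $c$ and $\rho(t,1)\leq 2\delta_{n+2}.$
If $(1,c,1)$ lies in our section, then
$$tct^{-1}\;=\;(tcp)(tp)^{-1}\;\in\;(gKh)(gKh)^{-1}\;=\;gLg^{-1}.$$
Applying~(\ref{x.t}), we conclude that

\cond{x.step}{For every $n\geq m,$ the set $y_n\,gLg^{-1}$ comes within
distance less than $2^{-n-1}$ of $y_{n+1},$ and likewise of each of at
least $b_n+1$ of the points $x_k.$}

Now choose $j$ with $d(a_j,\,y_mg)<1,$ and take $n\geq\max(j,m).$
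Use the first assertion of~(\ref{x.step}) at $m,\ldots,n-1,$ and the
second at $n.$
Since right translations are isometries, the errors add up to less than
$1,$ and since $1\in L,$ we find that $y_m\,gL^{n+1}g^{-1}$ has points
at distance less than $1$ from each of $b_n+1$ points $x_k.$
Hence $a_jL^{n+1}$ has points at distance less than $2$ from each of
the corresponding points $x_kg.$
By~(\ref{x.sep}), we obtain $b_n+1$ points of $a_jL^{n+1}$ at mutual
distances greater than $2,$ contradicting~(\ref{x.bn}).
So $\mu$ witnesses that $K$ is Haar null.
\end{proof}

Closed subgroups of left complete groups are left complete, so the
theorem applies, for instance, to every Polish group containing a
closed copy of $\Sym(\omega)$ or of the homeomorphism group of an
interval.

\section{A local form of heaviness.}\label{S.local}

A heavy set catches part of every measure, but the definition says
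nothing about how large a part, or about which translate does the
catching.
Near the identity we can control both.

\begin{lemma}\label{L.local}
Let $G$ be a Polish group with a heavy set, and $V$ a neighborhood
of $1.$
Then there exist an open neighborhood $U\subseteq V$ of $1,$ a compact
set $\Lambda\subseteq G,$ and a number $\gamma>0,$ such that for every
measure $\nu$ on $U$ there are $v\in V$ and $h\in G$ with
$\nu(v\Lambda h)\geq\gamma.$
\end{lemma}
\begin{proof}
Let $K$ be heavy, let $\{a_0,a_1,\ldots\}$ be dense in $G,$ and put
$\Lambda_n=a_0K\cup\ldots\cup a_nK.$
Take a symmetric open neighborhood $V_1$ of $1$ with
$V_1V_1\subseteq V,$ and put $\delta_n=2^{-n}\delta_0,$ where
$\delta_0$ is so small that $\rho(t,1)\leq 2\delta_0$ implies
$t\in V_1.$

Suppose the assertion fails.
We choose recursively measures $\nu_n$ with compact supports $C_n.$
Given $C_0,\ldots,C_{n-1},$ let $P_n$ be the union of the compact sets
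$C_{n-1}\cdots C_i$ $(0\leq i\leq n).$
By our supposition, some measure on $V\cap W(P_n,\delta_n)$ gives mass
less than $2^{-n-1}$ to every set $v\Lambda_nh$ with $v\in V$ and
$h\in G.$
Restricting it to a compact subset of mass at least $1/2$ and
renormalizing, we get $\nu_n$ with $C_n\subseteq W(P_n,\delta_n)$ and
\begin{equation}\label{x.nun}
\nu_n(v\Lambda_nh)<2^{-n}\qquad(v\in V,\ h\in G).
\end{equation}

Every sequence in $\prod_nC_n$ satisfies~(\ref{x.small}).
Let $\mu$ be the distribution of $z_0$ under the product of the
$\nu_n.$
Given $g,h\in G,$ write $g=v_1a_j$ with $v_1\in V_1,$ and let
$n\geq j.$
By~(\ref{x.tail}), the relation $z_0\in gKh$ implies
$$c_n\;\in\;(z_{n+1}^{-1}v_1)\,\Lambda_n\,h\,(c_{n-1}\cdots c_0)^{-1}.$$
The set on the right does not depend on $c_n,$ and
$z_{n+1}^{-1}v_1\in V.$
So by~(\ref{x.nun}) and Fubini's theorem, $\mu(gKh)\leq 2^{-n}.$
Since $n$ can be arbitrarily large, $K$ is Haar null, a contradiction.
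\end{proof}

If $G$ is not locally compact, this gives something like a paradoxical
decomposition: one translate of a certain compact set accounts for a
fixed fraction of any number of disjoint translates of that set.

\begin{corollary}\label{C.paradox}
Let $G$ be a Polish group that has a heavy set and is not locally
compact, and let $V$ be a symmetric neighborhood of $1.$
Then there exist an open set $U,$ nonempty compact sets $L$ and
$\Lambda,$ elements $f_1,f_2,\ldots\in G,$ and a number $\gamma>0,$
such that
\\[2pt]
{\rm(i)}~ The sets $f_iL$ are pairwise disjoint subsets of $U.$
\\[2pt]
{\rm(ii)}~ For every measure $\nu$ on $U$ there are $g\in G$ and
$h\in\Lambda^{-1}VV$ with $\nu(gLh)\geq\gamma.$
\end{corollary}
\begin{proof}
Take $U$ and $\Lambda$ from the lemma, and call the number it provides
$\gamma_0.$
Let $W$ be a closed neighborhood of $1$ with $WW\subseteq U.$
Cover $\Lambda$ by finitely many translates $e_1W,\ldots,e_rW,$ and put
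$L=\bigcup_s(W\cap e_s^{-1}\Lambda)$ and $\gamma=\gamma_0/r.$
Then $L$ is a compact subset of $W,$ and
$\Lambda\subseteq\bigcup_se_sL.$

If $\nu(v\Lambda h)\geq\gamma_0$ with $v\in V,$ then
$\nu(ve_sLh)\geq\gamma$ for some $s.$
Moreover $v\Lambda h$ meets $U\subseteq V,$ so $h\in\Lambda^{-1}VV.$
This proves~(ii).
Since $W$ is not contained in a compact set, we can choose recursively
$f_n\in W-\bigcup_{i<n}f_iLL^{-1},$ which gives~(i).
\end{proof}

\section{Locally compact quotients.}\label{S.quot}

The conclusion of Corollary~\ref{C.paradox} is incompatible with any
good notion of size that is nearly invariant under two-sided
translation.
We shall use two such notions: first the number of points in a
separated set, and then Haar measure.
When $\pi$ is the identity map of a group with a bi-invariant metric,
the next lemma is the result of~\cite{Do} quoted in~\S\ref{S.intro}.
For us it will be essential that $\pi$ need not be open onto its image.

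\begin{lemma}\label{L.inject}
Let $G$ be a Polish group with a heavy set, and $\pi$ a continuous
homomorphism from $G$ into a Polish group $T$ that has a bi-invariant
metric or is locally compact.
Then $G/\ker\pi$ is locally compact.
\end{lemma}
\begin{proof}
By Lemma~\ref{L.inherit}(i) we may assume that $\pi$ is one-to-one.

We first treat two cases together.
In the first, $d$ is a bi-invariant metric on $T,$ and we put $V=G.$
In the second, $T$ is a connected Lie group, $d$ is the distance given
by a left-invariant Riemannian metric, and $V$ is the inverse image of
a compact symmetric neighborhood of $1$ in $T.$
Suppose $G$ is not locally compact, and apply
Corollary~\ref{C.paradox}.
Call a subset of $G$ {\em $\delta$-separated} if the images of its
points are at mutual distances at least $\delta,$ and for compact
$X\subseteq G$ let $m_\delta(X)$ be the greatest cardinality of a
$\delta$-separated subset of $X.$
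We claim there is a constant $\kappa$ such that
\begin{equation}\label{x.kappa}
m_\delta(gLh)\;\leq\;\kappa\,m_\delta(L)\qquad
(g\in G,\ \ h\in\Lambda^{-1}VV,\ \ 0<\delta\leq 1).
\end{equation}
In the first case we can take $\kappa=1.$
In the second, the elements $\pi(h)$ in question lie in a compact set,
so the right translations by these elements have a common Lipschitz
constant $A\geq 1.$
Hence $m_\delta(gLh)\leq m_{\delta/A}(L).$
The set $\pi(L)$ is covered by $m_\delta(L)$ balls of radius $\delta.$
For $r\leq 2,$ the volume of a ball of radius $r$ lies between two
positive constant multiples of $r^{\dim T},$ so the number of points at
mutual distances at least $\delta/A$ in a ball of radius $\delta$ is
bounded independently of $\delta.$
This proves~(\ref{x.kappa}).

Now take $n>\kappa/\gamma,$ and let $\delta\leq 1$ be less than the
distances between the disjoint compact sets
$\pi(f_1L),\ldots,\pi(f_nL).$
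If $F\subseteq L$ is $\delta$-separated of cardinality $m_\delta(L),$
then $f_1F\cup\ldots\cup f_nF$ is a $\delta$-separated subset of $U$ of
cardinality $n\,m_\delta(L).$
By~(\ref{x.kappa}), the uniform measure on this set gives mass at most
$\kappa/n<\gamma$ to each of the sets $gLh$ of
Corollary~\ref{C.paradox}(ii), a contradiction.

Finally, let $T$ be any locally compact Polish group.
By the Gleason--Yamabe theorem (see~\cite{Tao}), $T$ has an open
subgroup $T'$ with a compact normal subgroup $M$ such that $T'/M$ is a
Lie group, which we may take to be connected.
Let $G'=\pi^{-1}(T')$ and $N=\pi^{-1}(M).$
The open subgroup $G'$ has a heavy set, so $G'/N$ is locally compact by
the second case above.
Hence $N$ has a heavy set, by Lemma~\ref{L.inherit}(ii), and is locally
compact by the first case, applied to the map $N\to M.$
So $G',$ and with it $G,$ is locally compact.
\end{proof}

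In particular, in a group with a heavy set, the class of closed normal
subgroups with locally compact quotient is closed under finite
intersections.
The constant $\kappa$ above depends on the Lie group, so infinite
intersections require another argument.

\begin{proposition}\label{P.intersect}
Let $G$ be a Polish group with a heavy set, and $N_0,N_1,\ldots$ closed
normal subgroups such that every $G/N_k$ is locally compact.
Then $G/\bigcap_kN_k$ is locally compact.
\end{proposition}
\begin{proof}
By Lemma~\ref{L.inherit}(i) we may assume that $\bigcap_kN_k=\{1\}.$

We begin by reducing to the case of unimodular quotients.
Let $D$ be the closure of the commutator subgroup of $G.$
By Lemma~\ref{L.inject}, the abelian group $G/D$ is locally compact.
By the same lemma we may replace each $N_k$ by
$D\cap N_0\cap\ldots\cap N_k.$
The modular function of $G/N_k$ is a continuous homomorphism into an
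abelian group, so it is trivial on $D/N_k.$
But the modular function of a closed normal subgroup is the restriction
of that of the whole group; so $D/N_k$ is unimodular.
Now $D$ has a heavy set by Lemma~\ref{L.inherit}(ii), and it suffices
to prove that $D$ is locally compact.
Replacing $G$ by $D,$ we may therefore assume that

\cond{x.unimod}{The $N_k$ form a descending chain with trivial
intersection, and each $G/N_k$ is locally compact and unimodular.}

Suppose $G$ is not locally compact, apply Corollary~\ref{C.paradox}
with $V=G,$ and take $n>1/\gamma.$
The compact sets $L^{-1}f_i^{-1}f_jL$ $(1\leq i<j\leq n)$ do not
contain $1,$ so by~(\ref{x.unimod}) they are all disjoint from some
$N_k.$
Let $\pi$ be the quotient map onto $G/N_k,$ and $\lambda$ a Haar
measure on that group.
The sets $\pi(f_1L),\ldots,\pi(f_nL)$ are then disjoint.
Since $\pi(U)$ is open, it has a compact subset $S$ which contains all
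these sets and satisfies $\lambda(S)>0.$
Thus $\lambda(S)\geq n\,\lambda(\pi(L)).$

Lift the normalized restriction of $\lambda$ to $S$ along the open map
$U\to\pi(U),$ getting a measure $\nu$ on $U.$
As $\lambda$ is invariant on both sides, for all $g,h\in G$ we have
$$\nu(gLh)\;\leq\;\lambda(\pi(L))/\lambda(S)\;\leq\;1/n\;<\;\gamma,$$
contradicting Corollary~\ref{C.paradox}(ii).
\end{proof}

\section{Permutation groups and isometry groups.}\label{S.main}

Let us call a closed subgroup $H$ of a Polish group $G$
{\em admissible} if its normalizer $N_G(H)$ is open and $N_G(H)/H$ is
locally compact.
Such a subgroup has only countably many conjugates.
In this section we consider groups satisfying

\cond{x.adm}{Every neighborhood of $1$ in $G$ contains an admissible
subgroup.}
Open subgroups are admissible, so every closed subgroup of
$\Sym(\omega)$ satisfies~(\ref{x.adm}).
More generally, Kwiatkowska and Solecki~\cite{KS} have shown that the
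Polish groups satisfying~(\ref{x.adm}) are, up to isomorphism,
precisely the closed subgroups of isometry groups of locally compact
separable metric spaces.

Such a group need not have small open subgroups, but as far as orbits
are concerned it behaves as though it did.
(For closed subgroups of $\Sym(\omega)$ the next lemma is trivial.)

\begin{lemma}\label{L.orbits}
Let $G$ be a Polish group satisfying~{\rm(\ref{x.adm})}, acting on a
set $\Omega$ with open point stabilizers.
Then for every neighborhood $U$ of $1$ there is an open subgroup $V$
such that $\alpha V\subseteq\alpha U$ for all $\alpha\in\Omega.$
\end{lemma}
\begin{proof}
Take an open neighborhood $U_1$ of $1$ with $U_1U_1\subseteq U,$ and an
admissible subgroup $H\subseteq U_1.$
Let $\pi$ be the quotient map from $N_G(H)$ onto the locally compact
group $Q=N_G(H)/H,$ and $Q^\circ$ the identity component of $Q.$
The group $Q$ acts on the set of $H$-orbits in $\Omega$ with open
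stabilizers, so $Q^\circ$ fixes each of these orbits.
By van Dantzig's theorem, applied to $Q/Q^\circ,$ the set
$\pi(U_1\cap N_G(H))\,Q^\circ$ contains an open subgroup of $Q.$
Let $V$ be the inverse image of that subgroup.
Each $v\in V$ has the form $uq,$ with $u\in U_1\cap N_G(H)$ and
$\pi(q)\in Q^\circ;$ so $\alpha v\in\alpha uH\subseteq\alpha U.$
\end{proof}

For $V$ an open subgroup and $H$ an admissible subgroup of $G,$ put
$$V[H]\;=\;V\,\cap\,\textstyle\bigcap_{v\in V}H^v,$$
a closed normal subgroup of $V.$
We shall call the pair $(V,H)$ {\em tame} if $V/V[H]$ is locally
compact.
When $G$ is a permutation group and $H$ is the stabilizer of a point
$\alpha,$ this quotient is the group induced by $V$ on the orbit
$\alpha V,$ taken with the quotient topology.
Observe that

\cond{x.tame}{If $V$ normalizes $H,$ then $(V,H)$ is tame,}
since $V/V[H]$ is then isomorphic to an open subgroup of $N_G(H)/H.$

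\begin{lemma}\label{L.descend}
Let $G$ be a Polish group with a heavy set, $W\leq V$ open subgroups,
and $H$ an admissible subgroup.
If $(V,H)$ is not tame, then for some $v\in V$ the pair $(W,H^v)$ is
not tame.
\end{lemma}
\begin{proof}
The subgroups $W[H^v]$ $(v\in V)$ form a countable family of closed
normal subgroups of $W,$ with intersection $W\cap V[H];$ and $W$ has a
heavy set, by Lemma~\ref{L.inherit}(ii).
If all the pairs $(W,H^v)$ were tame, Proposition~\ref{P.intersect}
would show that $W/(W\cap V[H])$ is locally compact.
But this group is isomorphic to an open subgroup of $V/V[H].$
\end{proof}

Now suppose that $G$ satisfies~(\ref{x.adm}), has a heavy set, and is
not locally compact.
We shall reach a contradiction by following a pair that is not tame
down a chain of open subgroups.
(The descent is of the kind used in the rank analysis of left complete
groups; cf.~\cite{De}, \cite{Gao}, \cite{Ma2}.)

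Take admissible subgroups $H_0,H_1,\ldots$ with trivial intersection.
Let $\Omega$ be the countable set of all their conjugates, on which $G$
acts by conjugation with open stabilizers, and list its members in a
sequence.
The subgroups $G[H_k]$ have trivial intersection, so by
Proposition~\ref{P.intersect} there is a $J_0\in\Omega$ such that
$(G,J_0)$ is not tame.

Let $d$ be a left-invariant metric on $G,$ and $U_n$ the open ball of
radius $2^{-n}$ about $1.$
By Lemma~\ref{L.orbits} we can choose open subgroups
$G=V_0\geq V_1\geq\ldots$ such that for each $n\geq 1,$ the group $V_n$
normalizes the first $n$ members of $\Omega,$ and the $V_n$-orbit of
every $J\in\Omega$ lies in $\{J^u:u\in U_n\}.$
Lemma~\ref{L.descend} now yields, recursively, elements $u_n\in G$ and
$J_{n+1}=J_n^{\,u_n}\in\Omega$ such that

\cond{x.chain}{No pair $(V_n,J_n)$ is tame, and $u_n\in U_n$ for all
$n\geq 1.$}

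Put $g_n=u_0u_1\cdots u_{n-1},$ so that $J_n=J_0^{\,g_n}.$
Since $d(g_n,g_{n+1})<2^{-n}$ for $n\geq 1,$ the sequence $(g_n)$ is
left Cauchy.
As $G$ has a heavy set, Theorem~\ref{T.cli} tells us that this sequence
converges, say to $g.$
For all large $n$ the element $g_ng^{-1}$ lies in the open subgroup
$N_G(J_0),$ so that $J_n=J_0^{\,g}.$
But for all large $n,$ the group $V_n$ normalizes this one member of
$\Omega.$
Thus~(\ref{x.tame}) contradicts~(\ref{x.chain}).

We have proved the main implication of

\begin{theorem}\label{T.main}
Let $G$ be a closed subgroup of $\Sym(\omega),$ or more generally, a
closed subgroup of the isometry group of a locally compact separable
metric space.
Then the following conditions are equivalent.
\\[2pt]
{\rm(i)}~ $G$ is not locally compact.
\\[2pt]
{\rm(ii)}~ Every compact subset of $G$ is Haar null.
\\[2pt]
{\rm(iii)}~ Every compact subset of $G$ is Haar meager.
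\\[2pt]
{\rm(iv)}~ For every compact $K\subseteq G$ there is a compact subset
of $G$ that cannot be covered by countably many sets $gKh$
$(g,h\in G).$
\end{theorem}
\begin{proof}
We have just seen that~(i) implies~(ii), and~(ii) implies~(iii)
by~(\ref{x.meager}).
If $f\colon M\to G$ witnesses that $K$ is Haar meager, then by the
Baire category theorem $f(M)$ is a compact set as in~(iv).
Finally, a locally compact Polish group is covered by countably many
translates of a compact neighborhood of $1,$ so~(iv) implies~(i).
\end{proof}

\section{Notes and questions on the general case.}\label{S.notes}

The results of~\S\ref{S.quot} hold for all Polish groups, and they
locate the difficulty that remains.
For a Polish group $G,$ let $R(G)$ denote the intersection of the
kernels of all continuous homomorphisms from $G$ into Polish groups
that are locally compact or have bi-invariant metrics.

\begin{theorem}\label{T.radical}
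Let $G$ be a Polish group with a heavy set.
Then $G/R(G)$ is locally compact, while $R(G)$ has a heavy set, is left
complete, and satisfies $R(R(G))=R(G).$

In particular, let $G$ be any Polish group that is not locally compact.
If $R(G)=\{1\},$ or if $G$ is solvable, then all compact subsets of $G$
are Haar null and Haar meager.
\end{theorem}
\begin{proof}
Since $G$ is second countable, $R=R(G)$ is the intersection of
countably many of the kernels in question.
So $G/R$ is locally compact, by Lemma~\ref{L.inject} and
Proposition~\ref{P.intersect}.
Hence $R$ has a heavy set by Lemma~\ref{L.inherit}(ii), and is left
complete by Theorem~\ref{T.cli}.
What we have just proved, applied to $R,$ shows that $R/R(R)$ is
locally compact.
The subgroup $R(R)$ is invariant under all topological automorphisms of
$R,$ hence is normal in $G;$ and $G/R(R),$ being an extension of one
locally compact group by another, is locally compact.
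Therefore $R(R)=R.$

For the final assertion, suppose $G$ had a heavy set.
If $G$ is solvable, then so is $R;$ and $R$ has no nontrivial abelian
Polish quotient, since $R(R)=R.$
So under either hypothesis $R=\{1\},$ making $G$ locally compact.
Thus $G$ has no heavy set, and~(\ref{x.meager}) completes the proof.
\end{proof}

So the question for Haar null sets in arbitrary Polish groups comes
down to

\begin{question}\label{Q.general}
Is there a nontrivial left complete Polish group that has a heavy set,
but no nontrivial locally compact quotient?
\end{question}

Two natural classes not covered by our results are the closed subgroups
of the unitary group of a separable Hilbert space, and the Polish
groups that admit a continuous one-to-one homomorphism into
$\Sym(\omega).$
For the second class, the only missing step in~\S\ref{S.main} is
Lemma~\ref{L.orbits}.
One still gets pairs $(V_n,J_n)$ that are not tame, but the element
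carrying $J_n$ to $J_{n+1}$ may be only a long product of small
elements, so that $(g_n)$ need not be left Cauchy.

We end with the example promised in~\S\ref{S.intro}, for which we claim
no novelty (cf.~\cite{Ma1}).
Let $G$ consist of the permutations of $\omega\times\omega$ that move
only finitely many points of each column $\{i\}\times\omega.$
Taking the pointwise stabilizers $G_n$ of the first $n$ columns as a
neighborhood basis at $1,$ we get a Polish group, isomorphic to a
closed subgroup of $\Sym(\omega)$ through its action on the cosets of
the $G_n.$
The elements of a compact set $C\subseteq G$ move, between them, only
finitely many points of each column.
Let $g$ exchange those of these points that lie in the first $n$
columns with points of the next column that are fixed by all of $C.$
Then $g^{-1}Cg\subseteq G_n.$

It follows that for every measure on this group, every nonempty open
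set has two-sided translates of measure arbitrarily close to $1.$
Thus one cannot prove that a compact set $K$ is Haar null in $G$ by
covering it with an open set all of whose translates have small
measure, as one can in a group with a bi-invariant metric.
This is why the proof of Theorem~\ref{T.cli} looks at all the powers of
$KK^{-1}$ at once.

\end{document}
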